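# Localized D-branes in general pp-waves with flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fully localized longitudinal $Dp$-branes, $1\le p\le 6$, in every $x^+$-independent type II pp-wave with flat transverse space, constant dilaton and axion, and polynomial profile and fluxes. The brane may have any orientation, and the solutions involve only elementary functions. We solve the Killing spinor equations and obtain, in closed form, branes that keep supernumerary supersymmetry in nonconstant flux. We also find localized $D3$- and $D5$-branes with sixteen supersymmetries in the maximally supersymmetric plane wave. The $D3$-brane interpolates between that wave and $AdS_5\times S^5$.

## 1. Introduction

Plane waves are among the few Ramond-Ramond (R-R) backgrounds in which strings can be quantized. The maximally supersymmetric one [1] describes a sector of $\mathcal N=4$ Yang-Mills theory [2]. Letting the flux depend on the transverse coordinates makes the lightcone worldsheet theory interacting, both for five-form flux [3] and for three-form flux [4]. The Killing spinors of such waves are called standard if $\Gamma^+$ annihilates them, and supernumerary otherwise [5].

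$D$-branes in these waves are well understood as probes [6,7,8]. In particular, the maximally supersymmetric wave admits half-BPS branes, among them a $D3$-brane of orientation $(+,-,2,0)$ and a $D5$-brane of orientation $(+,-,3,1)$.

Much less is known once the branes backreact. Nayak and Panigrahi [9] found $Dp$-branes with $p\ge5$ whose worldvolume contains the four directions of a nonconstant R-R three-form flux, and a $D3$-brane system transverse to those directions. Only standard supersymmetries survive. They pointed out that other branes with $p<5$ face restrictions on their localization and on the wave profile. Related solutions, for particular fluxes and orientations, appear in [10,11]. Alday and Cirafici [12] obtained localized branes with supernumerary supersymmetry in a subclass of the waves of [3] whose profile is constant along the brane.

For the maximally supersymmetric wave, Bain, Meessen and Zamaklar [13] found that their $D3$- and $D5$-branes are either smeared and quarter-BPS, or localized and nonsupersymmetric. They left the half-BPS solutions open. Smearing is also needed for many M-branes [14].

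These restrictions disappear if the brane is allowed to induce new components of the metric and the fluxes. We show the following.

1. For any harmonic function, the coupled equations for the null fluxes are solved by a two-form whose components obey a single scalar equation.
2. Every polynomial wave admits a fully localized $Dp$-brane, for each $1\le p\le6$ and each orientation.
3. An explicit family, with the wave profile in closed form, has supernumerary supersymmetry.
4. For $2\le p\le 6$, this family covers every polynomial wave with a supernumerary supercharge that is compatible with the brane and squares to lightcone translations.
5. The half-BPS $D3$- and $D5$-branes have simple localized solutions.

The ordering of the equations by boost weight is taken from [3], and the linearity it produces is familiar from chiral null models [15]. Our two-form is an analogue of the Hertz potential of electrodynamics. Relations between particular $D3$-brane perturbations and the minimal scalar were noted in [16].

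Section 2 gives the solutions and checks the field equations. Section 3 analyzes their supersymmetry, and section 4 discusses what remains open.

## 2. Supergravity Solutions

Write $u=x^+$ and $v=x^-$. The brane extends along $u,v$ and $x^i$, $i=1,\dots,m=p-1$. The transverse coordinates are $y^a$, $a=1,\dots,9-p$, and $I=(i,a)$. For a positive harmonic function $f(y)$ and $1\le p\le7$, we take in string frame

$$
\begin{aligned}
ds^2&=f^{-1/2}\left[2du\left(dv+\omega+\tfrac12K\,du\right)+dx^2\right]+f^{1/2}dy^2,\qquad e^{\phi}=f^{(3-p)/4},\\
H&=du\wedge h,\qquad F_e=du\wedge(dv+\omega)\wedge df^{-1}\wedge\Omega+du\wedge\Phi .
\end{aligned}\tag{2.1}
$$

Here $\Omega=dx^1\wedge\dots\wedge dx^m$, and $K,\omega,h,\Phi$ are forms on $\mathbb R^8$. We put $W=d\omega$ and $f_a=\partial_af$.

A bold letter denotes the contraction of a $k$-form with gamma matrices, with weight $1/k!$. Orthonormal components are meant for $F$ and $H$. The full R-R polyform is $F=F_e+F_m$ with $\mathbf F_m=\Gamma_{11}\mathbf F_e$, and $du\wedge\Phi_{\rm tot}$ is the corresponding completion of $du\wedge\Phi$. We take $\{\Gamma^+,\Gamma^-\}=2$ and split $\ker\Gamma^-=\mathcal S_+\oplus\mathcal S_-$ by the sign of $\Gamma_{11}$. On this space the $\Gamma^I$ are real and symmetric, and they exchange the two eight-dimensional summands.

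For a $q$-form $\nu$, let $[\nu]$ be obtained by replacing each $dx^i$ by the contraction $\iota_i$ and each $dy^a$ by $dy^a\wedge$, and acting on $\Omega$. We call $q$ the grade of $[\nu]$. Duality sends $q$ to $8-q$, so we may write

$$\Phi=[\tau_0+\tau+\tau_4],$$

where $\tau_0,\tau,\tau_4$ have degrees $0,2,4$. The rescaled fluxes that enter the equations are

$$
\begin{gathered}
(w_{ij},w_{ia},w_{ab})=(W_{ij},f^{-1/2}W_{ia},f^{-1}W_{ab}),\qquad
(\hat h_{ij},\hat h_{ia},\hat h_{ab})=(f^{1/2}h_{ij},h_{ia},f^{-1/2}h_{ab}),\\
\Psi=T+S,\qquad T=\boldsymbol\tau,\qquad S=f^{1/2}\tau_0+f^{-1/2}\boldsymbol\tau_4 .
\end{gathered}\tag{2.2}
$$

Finally, define $\delta_x=\iota_i\partial_i$, $\delta_y=\iota_a\partial_a$, $\delta=\delta_x+\delta_y$ and $\Delta_f=\Delta_y+f\Delta_x$.

**Result 1.** *Let $Z$ be a two-form on $\mathbb R^8$ with $\Delta_fZ_{IJ}=0$. Put $X=[Z]$, $t_a=\partial_iZ_{ia}$, $s_i=\partial_aZ_{ia}$, and*

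$$
\begin{gathered}
\omega=\partial_iZ_{ij}\,dx^j+\partial_aZ_{ab}\,dy^b,\qquad h=db,\qquad b=t_a\,dy^a-f^{-1}s_i\,dx^i,\\
\Phi=-d\left(\delta_xX+f^{-1}\delta_yX\right)+df^{-1}\wedge\omega\wedge\Omega .
\end{gathered}\tag{2.3}
$$

*Then (2.1) solves the type II field equations provided that*

$$
\Delta_fK=f\left(|w|^2-|\hat h|^2-\tfrac18\,{\rm tr}_{\mathcal S_-}\Psi\Psi^T\right).\tag{2.4}
$$

We first reduce the field equations. In the democratic formulation [17] they are $dH=0$, $dF=H\wedge F$, the dilaton equation, and

$$
\begin{aligned}
\nabla_M(e^{-2\phi}H^{MNP})&=\tfrac12\langle F,dx^N\wedge dx^P\wedge F\rangle,\\
R_{MN}+2\nabla_M\nabla_N\phi&=\tfrac12\langle\iota_MH,\iota_NH\rangle+\tfrac14e^{2\phi}\langle\iota_MF,\iota_NF\rangle .
\end{aligned}
$$

Under a boost of $(u,v)$, the fields $\omega,h,\Phi$ have weight one and $K$ has weight two. Use the frame built on $du$ and $\theta=dv+\omega+\frac12Kdu$. Each component of each equation is then a homogeneous polynomial in these fields and their derivatives. Components of negative weight vanish, and those of weight zero are the equations of the undeformed brane.

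The other components follow from Kaluza-Klein reduction on $(u,v)$. With $E=df^{-1}\wedge\Omega$, and all operations taken in the metric $f^{-1/2}dx^2+f^{1/2}dy^2$, it suffices that

$$
\begin{gathered}
dh=0,\qquad d\Phi+W\wedge E=0,\qquad \nabla^I\iota_I\Phi+f^{1/2}(h\wedge)^\dagger E=0,\\
\nabla^J(f^{-1}e^{-2\phi}W_{JI})=\langle E,\iota_I\Phi\rangle,\qquad
\nabla_J(e^{-2\phi}h^{JI})=f^{1/2}\langle E,dx^I\wedge\Phi\rangle,\\
e^{2\phi}\nabla^I(f^{-1/2}e^{-2\phi}\partial_IK)=f^{-1}|W|^2-|h|^2-\tfrac12e^{2\phi}|\Phi_{\rm tot}|^2 .
\end{gathered}
$$

The first line makes $F_e$ and $F_m$ separately closed under $d-H\wedge$. The second line contains the $+I$ components of the Einstein and $H$ equations, in which self-duality makes the two cross terms equal. The last line is the $++$ Einstein equation, which is (2.4).

On grade $q$, the inner product times the volume factor is $f^{2-q/2}$ times the flat inner product. Put $e=df\wedge\Omega$ and $\check\Phi=[f^2\tau_0+f\tau+\tau_4]$. In flat notation the linear equations are

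$$dh=0,\qquad d\Phi=f^{-2}W\wedge e,\qquad \delta\check\Phi=(h\wedge)^\dagger e,\tag{2.5}$$

$$f\partial_jW_{ji}+\partial_aW_{ai}=0,\qquad \partial_iW_{ib}+\partial_a(f^{-1}W_{ab})=f^{-1}f_a\tau_{ab},\tag{2.6}$$

$$f^2\partial_ih_{ij}+\partial_a(fh_{aj})=-f_a\tau_{ja},\qquad f\partial_ih_{ib}+\partial_ah_{ab}=-f_b\tau_0 .\tag{2.7}$$

The $D5$-brane of [9] is the case $\omega=h=0$ with only $\tau_{ij}(x)$ nonzero, for which $f$ drops out.

We now check (2.3). Its components are

$$
\begin{gathered}
\tau_0=f^{-1}\partial_is_i,\qquad \tau_4=d_xd_yZ,\qquad \tau_{ij}=W_{ij}-\Delta_xZ_{ij},\qquad \tau_{ab}=-f^{-1}W_{ab}-\Delta_xZ_{ab},\\
\tau_{ia}=\partial_it_a-\Delta_xZ_{ia}-\partial_a(s_i/f),\qquad h_{ia}=\partial_it_a+\partial_a(s_i/f).
\end{gathered}\tag{2.8}
$$

The definitions give $\partial_i\omega_i=\partial_a\omega_a=0$ and $\partial_is_i=\partial_at_a$. Differentiating $\Delta_fZ=0$ gives

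$$
\Delta_f\omega_i=\Delta_ft_a=0,\qquad \Delta_f\omega_b=-f_a\Delta_xZ_{ab},\qquad \Delta_fs_i=-f_a\Delta_xZ_{ia}.\tag{2.9}
$$

The left sides of (2.6) are therefore $\Delta_f\omega_i$ and $f^{-1}\Delta_f\omega_b-f^{-2}f_aW_{ab}$. Using $\Delta_yf=0$, the left sides of (2.7) are

$$-\Delta_fs_j-f_a\partial_jt_a+f_a\partial_a(s_j/f)\qquad\text{and}\qquad\Delta_ft_b-f^{-1}f_b\,\partial_is_i .$$

By (2.8) and (2.9), all four equal the required right sides.

The first two equations of (2.5) are immediate. For the third, let $d_f=fd_x+d_y$, so that $\{\delta,d_f\}=\Delta_f+\iota_{\partial f}d_x$. Since $\delta_yX=\omega\wedge\Omega-s_i\iota_i\Omega$, we have

$$\check\Phi=-d_f\,\delta X-f^{-1}df\wedge s_i\iota_i\Omega .$$

From $\Delta_f\delta X=-\iota_{\partial f}\Delta_xX$ we get $\delta d_f\delta X=-\iota_{\partial f}\delta d_xX=\delta(f_at_a\Omega)$. Hence $\delta\check\Phi=-\delta(\iota_be)$. This equals $(h\wedge)^\dagger e$, because $(h\wedge)^\dagger=-\{\delta,\iota_b\}$ and $\delta e=0$. This proves Result 1.

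A matrix form of (2.8) will be useful. Let subscripts $xx,xy,yy$ denote the blocks of a two-form, and set

$$A=\mathbf w_{xx}+\mathbf w_{yy}+\hat{\mathbf h}_{xy},\qquad B=\hat{\mathbf h}_{xx}+\hat{\mathbf h}_{yy}+\mathbf w_{xy},\qquad L_a=f^{-3/2}f_a,\qquad \sigma_i=f^{-1/2}s_i .$$

Let $k_i=\partial_i$ and $k_a=f^{-1/2}\partial_a$ act on $Z$ only, wherever they stand, with $f$ held fixed. Thus $k_x^2+k_y^2=0$. Expanding the Clifford products shows that (2.8) gives

$$
\begin{aligned}
A+T&=-\mathbf k_x\mathbf Z\mathbf k_x,& B-S&=-\mathbf k_x\mathbf Z\mathbf k_y,\\
B+S&=-\mathbf k_y\mathbf Z\mathbf k_x,& A-T&=-\mathbf k_y\mathbf Z\mathbf k_y+2\mathbf L\boldsymbol\sigma .
\end{aligned}\tag{2.10}
$$

Next we show that any wave can be reached. By a *polynomial wave* we mean a solution of the form (2.1) with $f=1$, with polynomial $K,W,h,\Phi_{\rm tot}$, and with no R-R one-form flux. Its $W$, $h$ and $\Phi_{\rm tot}$ are arbitrary closed and co-closed polynomial forms, with $\Phi_{\rm tot}$ self-dual. From now on $r=|y|$ and $\rho=Q/r^{7-p}$, with $Q>0$.

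**Result 2.** *Take any polynomial wave, any $1\le p\le6$, and any $(p-1)$-plane in $\mathbb R^8$. There is a solution (2.1) with $f=1+\rho$, smooth for $r>0$, which equals the wave at $Q=0$. Its fields $K,\omega,h,\Phi$ are polynomials in $Q,x,y,r^{\pm1},\ln r$ and $f^{-1}$. Up to logarithms, each power of $Q$ lowers the degree in $(x,y)$ by $7-p$.*

The last statement is the sense in which the solution tends to the wave at large $r$ with $|x|/r$ bounded. For $p\ge2$ the proof has three steps.

*Step 1: the wave has a potential $Z^{(0)}$.* Let $\nu$ be a closed and co-closed $j$-form, $1\le j\le7$, with homogeneous coefficients of degree $N$. Let $R$ be the Euler vector, $\kappa=N+j$ and $\kappa'=N+8-j$. Then $d\iota_R\nu=\kappa\nu$ and $\delta(R^\flat\wedge\nu)=\kappa'\nu$. The forms $Y_1=R^\flat\wedge\iota_R\nu$ and $Y_2=\iota_R(R^\flat\wedge\nu)$ obey

$$\Delta Y_1=2\kappa\nu,\qquad \Delta Y_2=2\kappa'\nu,\qquad d\delta Y_1=\kappa(\kappa'+2)\nu,\qquad d\delta Y_2=-\kappa\kappa'\nu .$$

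So $Y=(Y_1/\kappa-Y_2/\kappa')/(2N+10)$ is harmonic and $\nu=d\delta Y$.

For harmonic $Y$, the Clifford image of $d\delta Y$ is $-\frac12(-1)^j\mathbf k\mathbf Y\mathbf k$. Apply this to $W+h$, $W-h$ and $\Phi_{\rm tot}$, and put $\tilde{\mathbf k}=\mathbf k_x-\mathbf k_y$. Since $\boldsymbol\Omega\mathbf k=\pm\tilde{\mathbf k}\boldsymbol\Omega$, the wave satisfies on $\mathcal S_-$

$$A+B=-\tfrac12\mathbf kY^+\mathbf k,\qquad A-B=-\tfrac12\tilde{\mathbf k}Y^-\tilde{\mathbf k},\qquad \Psi=-\tfrac12\mathbf kY^0\tilde{\mathbf k}.$$

Here $Y^\pm,Y^0$ are harmonic polynomial matrices on $\mathcal S_+$, and $Y^\pm$ are antisymmetric. The three left sides determine $W,h,\Phi_{\rm tot}$. By (2.10), we must replace all three $Y$'s by a single antisymmetric matrix.

A harmonic polynomial is fixed by its Cauchy data at $y^1=0$, and these are arbitrary polynomials. For $m\ge1$, it follows that $\Delta_x$ maps harmonic polynomials onto harmonic polynomials. We may therefore write each $Y$ as $16\Delta_x^2\hat Y$ with $\hat Y$ harmonic. On harmonic functions, $\Pi=\tilde{\mathbf k}\mathbf k$ obeys

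$$\mathbf k\Pi=4\Delta_x\mathbf k,\qquad \Pi\tilde{\mathbf k}=4\Delta_x\tilde{\mathbf k},\qquad \tilde{\mathbf k}\Pi=\Pi\mathbf k=0 .$$

Hence the antisymmetric matrix

$$\mathbf Z^{(0)}=\Pi\hat Y^+\Pi^T+\Pi^T\hat Y^-\Pi+\Pi\hat Y^0\Pi-\Pi^T(\hat Y^0)^T\Pi^T$$

reproduces all three expressions. Antisymmetric matrices on $\mathcal S_+$ are two-forms, so this is the required potential. It gives $\omega$ up to an exact form, which a shift of $v$ removes.

*Step 2: turning on $Q$.* Let $\mathcal A$ be the ring generated by $Q,x,y,r^{\pm1}$ and $\ln r$. It is spanned by monomials in $Q$ and $x$ times $r^\lambda P(\ln r)\mathcal Y_l(y)$. Here $P$ is a polynomial and $\mathcal Y_l$ is a homogeneous harmonic polynomial of degree $l$.

The operator $\Delta_y$ lowers $\lambda$ by two and acts on $P$ as $(\partial+\lambda)(\partial+\lambda+2l+7-p)$, which is onto. So $\Delta_y$ has a right inverse $G$ on $\mathcal A$ that acts only on $y$ and raises the degree by two. Then

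$$\Delta_f^{-1}=\sum_{j\ge0}(-Gf\Delta_x)^jG\tag{2.11}$$

is a right inverse of $\Delta_f$. The sum terminates because $\Delta_x$ lowers the degree in $x$. The required potential is

$$Z=Z^{(0)}-\Delta_f^{-1}\left(\rho\,\Delta_xZ^{(0)}\right).\tag{2.12}$$

*Step 3: the profile.* By (2.8), negative powers of $f$ can enter the right side of (2.4) only through $f^{-1}|W_{yy}|^2-f|\tau_{yy}|^2$ and $-f(h_{ia}^2+\tau_{ia}^2)$. In the first they cancel. In the second they occur in

$$-2f\,\big(\partial_a(s_i/f)\big)^2-2f\,\partial_a(s_i/f)\,\Delta_xZ_{ia}.$$

By (2.9), adding $\Delta_f(s^2/f)$ to this gives $2(\partial_js_i)^2-2\,\partial_as_i\,\Delta_xZ_{ia}$. Thus (2.4) reads $\Delta_f(K+s^2/f)=\mathcal N$ with $\mathcal N\in\mathcal A$.

Let $\tilde K$ be the value of $K+s^2$ in the wave. The solution is

$$K=-s^2/f+\tilde K+\Delta_f^{-1}(\mathcal N-\Delta_f\tilde K),$$

and the last term vanishes at $Q=0$. The statement about degrees follows because $Q$ enters only through $\rho$.

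For $p=1$, keep $h$ and $\tau_4=\frac12\Phi_{\rm tot}^{(4)}$ as in the wave, and set $P=\tau+W/f$. Equations (2.5)–(2.7) then say that $P$ is closed and co-closed and that $\partial_aW_{ab}=f_aP_{ab}$. Keep $P$ as in the wave, with homogeneous parts $P_N$. The last equation is solved by

$$\omega=\omega^{(0)}+\rho\sum_N\frac{\iota_RP_N}{2N+2}.$$

The right side of (2.4) is $2\langle P,W\rangle-f|P|^2$ plus terms independent of $Q$. It lies in $\mathcal A$, so $G$ gives the correction to $K$. This completes the proof of Result 2.

As an example, take $p=3$, $z_1=x^1+ix^2$, $z_2=y^1+iy^2$, and

$$Z=\tfrac c4\,{\rm Re}\left(z_1^2z_2\,d\bar z_1\wedge dz_2-\tfrac13z_2^3\,dz_1\wedge d\bar z_2\right).$$

With $U=\frac c2{\rm Re}(z_1z_2^2)$, the nonzero fields are

$$
\begin{gathered}
b=d_yU+f^{-1}d_xU,\qquad \tau_{ia}=\partial_i\partial_aU+\partial_a(f^{-1}\partial_iU),\\
K=-\frac{c^2}{4}|z_2|^4\left(1+\frac1f\right)-\frac{c^2Q}{3}\left(\ln r-\frac{|z_2|^2}{r^2}\right).
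\end{gathered}\tag{2.13}
$$

Here (2.4) is $\Delta_f(K+s^2/f)=-4c^2f|z_2|^2$. At $Q=0$ the only flux is the R-R three-form $2c\,du\wedge{\rm Im}(z_2\,dz_1\wedge dz_2)$, which belongs to the class of [4]. So (2.13) is a $D3$-brane localized in all six transverse directions, in a nonconstant flux with one leg along the brane. An NS-NS flux is induced at $Q\ne0$.

We close this section with two branes in the maximally supersymmetric wave. The first is a **$D3$-brane**, with $\rho=Q/r^4$ and $\varpi=y^1dy^2-y^2dy^1$:

$$
\begin{gathered}
\omega=2\mu\rho\,\varpi,\qquad h=0,\qquad \Phi=[\,4\mu\,dy^1\wedge dy^2-W/f\,],\\
K=-\mu^2(x^2+fr^2)+4\mu^2\rho\,(y_1^2+y_2^2).
\end{gathered}\tag{2.14}
$$

Equations (2.5)–(2.7) reduce to $\partial_aW_{ab}=4\mu(f_1\delta_{b2}-f_2\delta_{b1})$, which holds because $\rho$ is harmonic and radial. Both sides of (2.4) equal $-16\mu^2[1-\rho+4\rho(y_1^2+y_2^2)/r^2]$.

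The second is a **$D5$-brane**, with $\rho=Q/r^2$:

$$
\begin{gathered}
\omega=0,\qquad b=b_4\,dx^4,\quad b_4=-2\mu\rho\,y_1/f,\qquad \Phi=[\,dx^4\wedge d(4\mu y_1+b_4)\,],\\
K=-\mu^2(x^2+r^2)+4\mu^2\rho\,y_1^2/f .
\end{gathered}\tag{2.15}
$$

Now (2.5)–(2.7) reduce to $\Delta_y(fb_4)=-4\mu f_1$, which holds. Both sides of (2.4) equal $-8\mu^2f\,[1+|\partial(y_1/f)|^2]$.

At $Q=0$ both solutions are the wave of [1]. The branes have orientations $(+,-,2,0)$ and $(+,-,3,1)$ respectively.

The $D3$-brane has a regular throat. Put $Dy^1=dy^1-2\mu y^2du$, $Dy^2=dy^2+2\mu y^1du$, and $Dy^a=dy^a$ for $a>2$. Then (2.14) is

$$
\begin{aligned}
ds^2&=f^{-1/2}\left[2du\,dv-\mu^2(x^2+fr^2)du^2+dx^idx^i+dy^ady^a+\rho\,Dy^aDy^a\right],\\
F_e&=du\wedge\left[dv\wedge df^{-1}+2\mu\,d(\varpi/f)\right]\wedge\Omega .
\end{aligned}
$$

Scale $(y,x,v)\to(\lambda y,x/\lambda,v/\lambda^2)$ and let $\lambda\to0$. In the rotating frame, with $z=\sqrt Q/r$, the metric becomes

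$$\sqrt Q\left[\frac{2du\,dv-\mu^2(x^2+z^2)du^2+dx^2+dz^2}{z^2}+d\Omega_5^2\right].$$

This is $AdS_5\times S^5$ in plane wave coordinates [18].

## 3. Supersymmetry Analysis

The gravitino and modified dilatino variations [17] vanish when

$$
\begin{gathered}
(\nabla_M-\tfrac14\mathbf H_M)\epsilon_1+\tfrac18e^\phi\mathbf F_e\Gamma_M\epsilon_2=0,\qquad
(\nabla_M+\tfrac14\mathbf H_M)\epsilon_2+\tfrac18e^\phi\bar{\mathbf F}_e\Gamma_M\epsilon_1=0,\\
\left(\Gamma^M\nabla_M-\Gamma^M\partial_M\phi\mp\tfrac14\mathbf H\right)\epsilon_{1,2}=0 .
\end{gathered}
$$

Here $\Gamma_{11}\epsilon_1=\epsilon_1$ and $H_M=\iota_MH$. The bar is the anti-automorphism that sends $\Gamma^M$ to $-\Gamma^M$.

Use the frame $f^{-1/4}(du,\theta,dx^i,f^{1/2}dy^a)$, and let $\mathcal D_i=\partial_i$ and $\mathcal D_a=f^{-1/2}\partial_a$. Write a $v$-independent spinor as $f^{-1/8}\epsilon'$. The components of $f^{-1/4}\nabla_M$ act on $\epsilon'$ as

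$$
\begin{aligned}
M=-:&\quad-\tfrac18\Gamma^+\mathbf L,&
M=+:&\quad\partial_u-\tfrac14\mathbf w+\tfrac14\Gamma^+\Gamma^I\mathcal D_IK-\tfrac18\Gamma^-\mathbf L,\\
M=i:&\quad\partial_i-\tfrac14w_{iJ}\Gamma^+\Gamma^J-\tfrac18\Gamma_i\mathbf L,&
M=a:&\quad\mathcal D_a-\tfrac14w_{aJ}\Gamma^+\Gamma^J-\tfrac18\mathbf L\Gamma_a .
\end{aligned}
$$

With $\Gamma_\parallel=\Gamma^{+-}\boldsymbol\Omega$, the fluxes are $f^{-1/4}\mathbf H=\Gamma^+\hat{\mathbf h}$ and $f^{-1/4}e^\phi\mathbf F_e=-(\mathbf L+\Gamma^+\Psi)\Gamma_\parallel$. We look for spinors

$$
\epsilon_1=f^{-1/8}\left[\eta+\Gamma^+(\alpha+\beta)\right],\qquad
(-1)^p\,\Gamma_\parallel\epsilon_2=f^{-1/8}\left[\eta+\Gamma^+(\alpha-\beta)\right],\tag{3.1}
$$

with $\eta\in\mathcal S_+$ constant and $\alpha,\beta\in\mathcal S_-$. Only the supernumerary part $\eta$ is required to obey the flat space brane projection.

The $M=-$ equations hold identically. The sums and differences of the $M=I$ equations give

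$$
\begin{aligned}
\partial_i\alpha&=\tfrac14\Gamma_i\mathbf L\beta+\tfrac14(w_{ij}\Gamma^j-\hat h_{ib}\Gamma^b)\eta+\tfrac18T\Gamma_i\eta,\\
\mathcal D_a\alpha&=\tfrac14(w_{aj}\Gamma^j-\hat h_{ab}\Gamma^b)\eta-\tfrac18S\Gamma_a\eta,\\
\partial_i\beta&=\tfrac14(w_{ib}\Gamma^b-\hat h_{ij}\Gamma^j)\eta+\tfrac18S\Gamma_i\eta,\\
\mathcal D_a\beta&=\tfrac14\mathbf L\Gamma_a\beta+\tfrac14(w_{ab}\Gamma^b-\hat h_{aj}\Gamma^j)\eta-\tfrac18T\Gamma_a\eta .
\end{aligned}\tag{3.2}
$$

The $M=+$ equations give

$$A\eta=2\mathbf L\beta,\qquad B\eta=0,\tag{3.3}$$

$$
\begin{aligned}
4\partial_u\alpha&=(A+T)\alpha+(B-S)\beta-\partial_iK\,\Gamma^i\eta,\\
4\partial_u\beta&=(B+S)\alpha+(A-T)\beta-\mathcal D_aK\,\Gamma^a\eta .
\end{aligned}\tag{3.4}
$$

The dilatino equations give

$$
\Gamma^i\partial_i\alpha+\Gamma^a\mathcal D_a\beta=\tfrac14(A-2\hat{\mathbf h}_{xy})\eta,\qquad
\Gamma^i\partial_i\beta+\Gamma^a\mathcal D_a\alpha=\tfrac14(B-2\hat{\mathbf h}_{xx}-2\hat{\mathbf h}_{yy})\eta .\tag{3.5}
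$$

For standard spinors, $\eta=0$. Where $df\neq0$ this forces $\beta=0$ and $\alpha=\alpha(u)$, with

$$4\partial_u\alpha=(A+T)\alpha,\qquad (B+S)\alpha=0 .\tag{3.6}$$

In the example (2.13), $B=S=0$ and $A+T=2\partial_i\partial_aU\,\Gamma^{ia}$. This matrix annihilates the four spinors with $\Gamma^{x^1x^2y^1y^2}\alpha=\alpha$. So that $D3$-brane preserves at least $1/8$ of the supersymmetry, the fraction found for the $D5$-brane in [9].

We turn to supernumerary spinors.

**Result 3.** *Let $f$ be any positive harmonic function and $\eta\in\mathcal S_+$ a unit spinor. Let $\xi(x,y)\in\mathcal S_+$ obey $\eta^T\xi=0$ and $\Delta_f\xi=0$. Then (2.3) with*

$$Z_{IJ}=\xi^T\Gamma_{IJ}\eta,\qquad K=-t_at_a-f^{-1}s_is_i\tag{3.7}$$

*is an exact solution. It has the Killing spinor (3.1) with $\alpha=-\frac12\mathbf t\eta$ and $\beta=\frac12\boldsymbol\sigma\eta$.*

On $\mathcal S_+$ we have $\mathbf Z=4(\xi\eta^T-\eta\xi^T)$, and the $\Gamma^I\eta$ form an orthonormal basis of $\mathcal S_-$. Therefore

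$$Z_{IJ}\Gamma^J\eta=\Gamma_I\xi,\qquad \mathbf Z\Gamma_I\eta=2\Gamma_I\xi,\qquad \mathbf Z\Gamma_J\Gamma_I\eta=4\delta_{IJ}\xi-4Z_{JI}\eta .\tag{3.8}$$

The second identity and (2.10) give $A\eta=\mathbf L\boldsymbol\sigma\eta$ and $B\eta=0$, which is (3.3). The other two identities give, apart from the term $-\mathbf L\boldsymbol\sigma$ in $T$,

$$
\begin{aligned}
\tfrac12T\Gamma_i\eta&=-(w_{ij}\Gamma^j+k_i\mathbf t-\mathbf k_y\sigma_i)\eta,&
\tfrac12S\Gamma_a\eta&=(w_{aj}\Gamma^j+k_a\mathbf t+\mathbf k_yt_a)\eta,\\
\tfrac12S\Gamma_i\eta&=-(w_{ib}\Gamma^b-k_i\boldsymbol\sigma-\mathbf k_x\sigma_i)\eta,&
\tfrac12T\Gamma_a\eta&=(w_{ab}\Gamma^b-k_a\boldsymbol\sigma+\mathbf k_xt_a)\eta .
\end{aligned}
$$

We also have

$$\hat h_{ij}=k_j\sigma_i-k_i\sigma_j,\qquad \hat h_{ab}=k_at_b-k_bt_a,\qquad \hat h_{ia}=k_it_a+k_a\sigma_i-L_a\sigma_i .$$

The $L$-independent parts of the right sides of (3.2) are then $-\frac12k_i\mathbf t\eta$, $-\frac12k_a\mathbf t\eta$, $\frac12k_i\boldsymbol\sigma\eta$ and $\frac12k_a\boldsymbol\sigma\eta$, as required. In the first line the $L$ terms add up to $\frac18(\Gamma_i\mathbf L\boldsymbol\sigma+2\sigma_i\mathbf L-\mathbf L\boldsymbol\sigma\Gamma_i)\eta=0$. In the last line they add up to $-\frac14L_a\boldsymbol\sigma\eta$, which is the derivative of the factor $f^{-1/2}$ in $\beta$.

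By (2.10) and the third identity in (3.8), equations (3.4) become

$$\mathcal D_IK=-2t_a\,k_It_a-2\sigma_i\,k_I\sigma_i+L_I\sigma^2,\qquad L_i=0 .$$

This is solved by the $K$ in (3.7). The left sides of (3.5) are $(\frac14\mathbf L\boldsymbol\sigma-\frac12\hat{\mathbf h}_{xy})\eta$ and $-\frac12(\hat{\mathbf h}_{xx}+\hat{\mathbf h}_{yy})\eta$. By (3.3) they equal the right sides.

It remains to check (2.4). We use the integrability theorem of [19]: if a Killing spinor exists and the Bianchi, form and dilaton equations hold, then the Einstein equations $\mathcal E_{MN}$ obey $\mathcal E_{MN}\Gamma^N\epsilon_1=0$. By Result 1, only $\mathcal E_{++}$ can be nonzero. Since $\Gamma^+\epsilon_1\neq0$, it vanishes too. This proves Result 3.

This family is complete in the following sense. At $f=1$, the $\mathbb R^8$ components of the Killing vector $\bar\epsilon_1\Gamma^M\epsilon_1+\bar\epsilon_2\Gamma^M\epsilon_2$ are proportional to $\eta^T\Gamma_i\alpha$ and $\eta^T\Gamma_a\beta$. They vanish when the supercharge squares to lightcone translations.

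**Result 4.** *Let $2\le p\le6$. Suppose a polynomial wave has a $u$-independent Killing spinor (3.1) with $\eta\ne0$ and $\eta^T\Gamma_i\alpha=\eta^T\Gamma_a\beta=0$. Then the wave admits a fully localized $Dp$-brane of the form (3.7), which preserves the supersymmetry with the same $\eta$.*

Normalize $\eta$. By hypothesis $\alpha=-\frac12b_a\Gamma^a\eta$ and $\beta=-\frac12b_i\Gamma^i\eta$ for some one-form $b$, which is polynomial by (3.2). Contract (3.2) with $\eta^T\Gamma_J$ and antisymmetrize. Since $T$ is antisymmetric and $S$ is symmetric, this gives $h=db$. Contracting the second equation of (3.5) with $\eta^T$ gives $\delta b=0$.

Choose the gauge $\delta\omega=0$, and put

$$\mu_x=(\omega_i\Gamma^i+b_a\Gamma^a)\eta,\qquad \mu_y=(\omega_a\Gamma^a+b_i\Gamma^i)\eta .$$

Equations (3.3) then read $\mathbf k_x\mu_x+\mathbf k_y\mu_y=0$ and $\mathbf k_x\mu_y+\mathbf k_y\mu_x=0$.

Let $G_x,G_y$ be right inverses of $\Delta_x,\Delta_y$ on polynomials, each acting only on its own variables. Define

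$$\xi_0=\mathbf k_xG_x\mu_x,\qquad \xi=\xi_0+\mathbf k_yG_y(\mu_y-\mathbf k_y\xi_0).$$

The last bracket is annihilated by $\mathbf k_x$. Hence $\mathbf k_x\xi=\mu_x$, $\mathbf k_y\xi=\mu_y$ and $\Delta\xi=0$. Removing the component of $\xi$ along $\eta$ changes $\omega$ only by an exact form.

By the first identity in (3.8), the configuration (3.7) at $f=1$ now has the same $\omega,b,\alpha,\beta$ as the wave. Equations (3.2) then force the same $T$ and $S$ on $\mathcal S_-$. Equations (3.4) force the same $K$ up to a constant, which a shift of $v$ removes. Finally we apply (2.12) to $\xi$ and use Result 3. This proves Result 4.

Two supernumerary spinors can also survive. Take $p=5$ and $Z=U\sum_idx^i\wedge dy^i$ with $\Delta_fU=0$. After reflecting $y^4$ if necessary, $\sum_i\Gamma^{x^iy^i}=4(\eta'\eta^T-\eta\eta'^T)$ on $\mathcal S_+$ for an orthonormal pair $\eta,\eta'$. Result 3 then applies to both spinors, with

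$$K=-|\partial_xU|^2-f^{-1}|\partial_yU|^2 .$$

For $f=1$ and $U={\rm Re}\,\mathcal W(x+iy)$ with $\mathcal W$ holomorphic, we get $\omega=h=0$, pure five-form flux and $K=-|\partial\mathcal W|^2$. This is the wave of [3] with superpotential proportional to $\mathcal W$. For every polynomial $\mathcal W$, (2.12) therefore gives a backreacted form of the flat special Lagrangian $D5$-brane of [8].

The sine-Gordon wave $\mathcal W=\cos\kappa z^1$, $\kappa>0$, can be treated as well. With $y^1=r\cos\vartheta$, take

$$U=\cos\kappa x^1\sum_{l\ \rm even}\frac{2(l+1)}{\kappa r}\,I_{\nu_l}(\kappa r)\,\frac{\sin(l+1)\vartheta}{\sin\vartheta},\qquad \nu_l=\sqrt{(l+1)^2+\kappa^2Q}.$$

Each term solves $\Delta_fU=0$ by Bessel's equation. The series converges because $0<I_{\nu_l}\le I_{l+1}$. At $Q=0$ it is the Gegenbauer expansion of $\cos\kappa x^1\cosh\kappa y^1$.

We finally return to the maximally supersymmetric wave.

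**Result 5.** *The solutions (2.14) and (2.15) each preserve sixteen supersymmetries. Let $J=\Gamma^{y^1y^2}$ and $\mathbf b=0$ for the $D3$-brane, and $J=\Gamma^{x^4y^1}$ and $\mathbf b=b_4\Gamma^{x^4}$ for the $D5$-brane. The Killing spinors are (3.1) with*

$$\alpha=\tfrac12\mu J\mathbf x\,\eta+e^{\mu Ju}\alpha_0,\qquad \beta=-\tfrac12f^{1/2}M\eta,\qquad M=\mu J\mathbf y+\mathbf b,\tag{3.9}$$

*for arbitrary constant $\eta\in\mathcal S_+$ and $\alpha_0\in\mathcal S_-$.*

In both cases $B=S=0$, $A+T=4\mu J$ and $J^2=-1$. The $\alpha_0$ term therefore solves (3.6), and we may drop it.

Write $\boldsymbol\partial=\Gamma^a\partial_a$, so that $(\boldsymbol\partial\rho)\,\mathbf y=-(7-p)\rho$. For the $D3$-brane, $\boldsymbol\varpi=\frac12[\mathbf y,J]$ gives

$$\mathbf W=2\mu\left(2\rho J+(\boldsymbol\partial\rho)\boldsymbol\varpi\right)=-\mu(\boldsymbol\partial\rho)J\mathbf y .$$

For the $D5$-brane, $\boldsymbol\partial(\rho y_1)=\frac12(\boldsymbol\partial\rho)\Gamma^{y^1}\mathbf y$. In both cases it follows that

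$$A=-f^{-1}(\boldsymbol\partial f)M,\tag{3.10}$$

so (3.3) holds.

Now insert $T=4\mu J-A$ and $2\mathbf L\beta=A\eta$ into (3.2), and use $[\Gamma_I,A]=2A_{IJ}\Gamma^J$. The middle two lines are trivial. The first and last become

$$\partial_i\alpha=\tfrac12\mu J\Gamma_i\eta,\qquad \partial_a(f^{-1/2}\beta)=-\tfrac12(\mu J\Gamma_a+\partial_a\mathbf b)\eta,$$

which (3.9) satisfies. The dilatino equations (3.5) follow from $\Gamma^iJ\Gamma_i=\Gamma^aJ\Gamma_a=2J$.

Equations (3.4) require $\partial_iK=-2\mu^2x_i$, which holds, and

$$\boldsymbol\partial K=(\boldsymbol\partial f)M^2+2\mu fJM .$$

For the $D3$-brane, put $\tilde y=(y^1,y^2,-y^3,\dots,-y^6)$, so that $J\mathbf yJ=\tilde{\mathbf y}$. Both sides then equal

$$\mu^2\left[-2f\mathbf y+4\rho\,\tilde{\mathbf y}-8\rho\,(y\cdot\tilde y)\,\mathbf y/r^2\right].$$

For the $D5$-brane, both sides equal

$$\mu^2\left[-2\mathbf y+8\rho\,y_1\Gamma^{y^1}/f+4y_1^2\,\boldsymbol\partial\rho/f^2\right].$$

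This proves Result 5.

## 4. Summary and Discussion

We have shown that a longitudinal $Dp$-brane with $1\le p\le6$ can be fully localized in any polynomial pp-wave, with no restriction on the profile or on the orientation of the flux. The single branes of [9] are cases in which the brane induces no new fields. For $p\ge2$, any supernumerary supercharge that is compatible with the brane and squares to lightcone translations can be kept. We have also obtained the half-BPS $D3$- and $D5$-branes sought in [13].

The field equations are solved for $r>0$. Apart from the throat of (2.14), we make no claim of regularity at $r=0$. The solutions of Result 2 are not unique, since $Z^{(0)}$ and $G$ involve choices. We expect these choices to describe null worldvolume fields, like the gauge fields that some supersymmetric probes require [7,8], but we have not derived this matching. We have not treated branes at angles, nonextremal branes or the half-BPS $D7$-brane.

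The half-BPS probes are Penrose limits of defect branes in $AdS_5\times S^5$ [7]. It is therefore likely that (2.14) and (2.15) are limits of the backreacted surface defect and interface geometries of [20], although we have not taken those limits. Doing so would help to identify the gauge theory duals of the two solutions.
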